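\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\GpI}{\textsc{GpI}}

\title{A short proof of the polynomial-time isomorphism test\\ for tame extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ and $H$ be groups given by multiplication tables, with corresponding characteristic subgroups $A,B\cong\Z_p^d$. Grochow and Qiao (ISAAC 2015) computed $\Iso(G,H)$ from $\Iso(G/A,H/B)$ in polynomial time when the Sylow $p$-subgroups of $G/A$ are cyclic, dihedral, semi-dihedral, or generalized quaternion. Their proof rests on the classification of indecomposable modules in the tame case, on bounds for cohomology groups, and on several algorithms for matrix algebras.

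We give a short proof that needs none of these. It uses the Krull--Schmidt theorem, Gasch\"utz's complement theorem, linear equations, and orbit--stabilizer computations. The main observation is that an automorphism of $G/A$ fixing a Sylow $p$-subgroup pointwise lifts to $G$ as soon as it preserves the isomorphism type of the module $A$. Of the tame Sylow subgroups we use only that they have two generators. The proof therefore covers any bounded number of generators, and any Abelian $p$-group $A$.
\end{abstract}

\section{Introduction}

In the group isomorphism problem (\GpI) we receive the multiplication tables of two groups of order $n$, and ask whether the groups are isomorphic. Trying all images of a small generating set takes time $n^{\log n+O(1)}$ \cite{Mil78}. A more structural approach, due to Cannon and Holt \cite{CH03}, starts with the quotient by the solvable radical and then restores the radical one elementary Abelian layer at a time. Babai, Codenotti and Qiao \cite{BCQ} handle the first step in polynomial time. Each later step is an instance of the following problem.

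\begin{problem}\label{prob:key}
The input consists of groups $G,H$, Abelian normal subgroups $A\unlhd G$ and $B\unlhd H$, and the coset $\Iso(G/A,H/B)$. Find the coset of isomorphisms $G\to H$ that map $A$ onto $B$.
\end{problem}

When $A$ and $B$ are characteristic subgroups \emph{of the same type}, meaning that they are defined by one isomorphism-invariant rule, the answer is all of $\Iso(G,H)$. Babai and Qiao \cite{BQ} solved Problem~\ref{prob:key} for coprime extensions. Grochow and Qiao went on to the \emph{tame} extensions, so named after the representation type of $\overline{\F}_p[G/A]$.

\begin{theorem}[{\cite[Theorem~1]{GQ15}}]\label{thm:tame}
Let $A\le G$ and $B\le H$ be characteristic subgroups of the same type, isomorphic to $\Z_p^d$. If the Sylow $p$-subgroups of $G/A$ are cyclic, dihedral, semi-dihedral, or generalized quaternion, then $\Iso(G,H)$ can be computed from $\Iso(G/A,H/B)$ in polynomial time.
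\end{theorem}

All four kinds of Sylow subgroup are generated by two elements. So Theorem~\ref{thm:tame} is contained in the case $k=2$ of the next statement, which is the one we prove.

\begin{theorem}\label{thm:main}
If $A$ is an Abelian $p$-group and $G/A$ has a $k$-generated subgroup of index prime to $p$, then Problem~\ref{prob:key} can be solved deterministically in time $|G|^{O(k+1)}$.
\end{theorem}

An \emph{Abelian Sylow tower} of a group is a normal series whose factors are Abelian and isomorphic to Sylow subgroups. The following corollary includes \cite[Corollary~2]{GQ15}, and also the extension to non-elementary towers requested at the end of that paper.

\begin{corollary}\label{cor:tower}
Suppose the solvable radical $\Rad(G)$ has an Abelian Sylow tower, and the Sylow $p$-subgroups of $G/\Rad(G)$ are $k$-generated for every prime $p$ dividing $|\Rad(G)|$. Then $\Iso(G,H)$ can be computed in time $|G|^{O(k+1)}$.
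\end{corollary}

\begin{proof}
If $\Rad(G)=1$, check that $\Rad(H)=1$ and use \cite{BCQ}, which computes $\Iso(G,H)$ in polynomial time for such groups. Otherwise, for some prime $p$, the largest normal $p$-subgroup $A=O_p(G)$ is a nontrivial Abelian Sylow subgroup of $\Rad(G)$. Put $B=O_p(H)$, and reject if $B$ is not Abelian. The group $G/A$ inherits the hypotheses, so we find $\Iso(G/A,H/B)$ recursively. As $p\nmid|\Rad(G)/A|$, the groups $G/A$ and $G/\Rad(G)$ have isomorphic Sylow $p$-subgroups, and Theorem~\ref{thm:main} applies.
\end{proof}

Let us compare our proof with the one in \cite{GQ15}. We keep the strategy of \cite{GQ14,GQ15}, which matches the actions first and the extensions second. We also keep the dynamic programming of \cite{BQ}, which goes back to Luks \cite{Luks99}, and we include its proof. The other three components are replaced.
\begin{enumerate}
\item In \cite{GQ15}, all indecomposable modules of a given dimension are counted, through Crawley-Boevey's classification \cite{CB89}. We count only the images of \emph{one} module under $\Aut(G/A)$, which takes one paragraph (Lemma~\ref{lem:modules}).
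\item In \cite{GQ15}, the size of $H^2(G/A,A)$ is bounded using results from \cite{GKKL} and a spectral sequence. We use instead the lifting criterion mentioned in the abstract (Proposition~\ref{prop:lift}). No cohomology group appears.
\item In \cite{GQ15}, algorithms are imported for module decomposition, module isomorphism, and unit groups \cite{CIK97,BL08,BO08}. Since we have time to run through the elements of $G$, a greedy search and linear equations suffice (Proposition~\ref{prop:fixed} and Lemma~\ref{lem:decompose}).
\end{enumerate}

Several of the underlying ideas are old. Lemma~\ref{lem:exchange} is a form of Fitting's argument. Its ring-theoretic counterpart is the fact, going back to Bass \cite{Bass}, that two generators of a principal left ideal in a finite ring differ by a unit. Fitting's lemma also drives the module isomorphism test of \cite{BL08}. The summand argument in Lemma~\ref{lem:modules} is D.~G.~Higman's \cite{Hig54}, and \cite{GQ15} uses it to pass to Sylow subgroups. Passi, Singh and Yadav \cite{PSY} reduce lifting to Sylow subgroups when the automorphism of $A$ is prescribed. In Proposition~\ref{prop:lift} that automorphism is left free; we have not seen this form elsewhere.

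Among recent work, Skresanov \cite{Skr1} treats Abelian $A$ when the whole quotient $G/A$ has boundedly many generators, by computing unit groups of finite rings. Proposition~\ref{prop:fixed} removes the bound on generators from his Theorem~1.1. In \cite{Skr2} he treats solvable groups with Abelian Sylow subgroups. Finally, Qiao and Zhang \cite{QZ} have announced a polynomial-time algorithm computing $\Iso(G,H)$ for \emph{all} finite groups. This implies Theorem~\ref{thm:tame} and Corollary~\ref{cor:tower}, so our contribution is the proof rather than the running times. Their work addresses a far more general problem, which includes tensor isomorphism. We know it only from the account in \cite{ZWZ}, so we make no detailed comparison, and we use nothing from it.

\paragraph{Organization.} Section~\ref{sec:prelim} lists the textbook facts we need, and Section~\ref{sec:strategy} outlines the algorithm. Section~\ref{sec:fixed} develops the basic subroutines. Section~\ref{sec:action} matches the actions, and Section~\ref{sec:lift} matches the extensions and completes the proof. Section~\ref{sec:conclusion} contains a brief discussion.

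\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations and definitions.} Groups and modules are finite and are given by tables. A \emph{module} is a left $\Z Q$-module, for a group $Q$ that stays fixed. Maps compose from right to left, and $[m]=\{1,\dots,m\}$.

\paragraph{General group theory.} A \emph{complement} to $N\unlhd E$ is a subgroup $D$ with $ND=E$ and $N\cap D=1$.

\begin{theorem}[Gasch\"utz; see {\cite[I.17.4]{Hup}}]\label{thm:gaschutz}
Let $N$ be an Abelian normal subgroup of $E$, and let $N\le U\le E$ with $[E:U]$ prime to $|N|$. If $N$ has a complement in $U$, then it has one in $E$.
\end{theorem}

\paragraph{Indecomposable modules.} A nonzero module is \emph{indecomposable} if it is not the direct sum of two nonzero submodules.

\begin{theorem}[Krull--Schmidt; see {\cite[Theorem~1.4.6]{Ben}}]\label{thm:KS}
A module is a direct sum of indecomposables, which are unique up to isomorphism and order. In particular, $K\oplus M\cong K'\oplus M$ implies $K\cong K'$.
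\end{theorem}

\paragraph{Preliminaries for algorithms.} A coset $\gamma\Delta$ of a permutation group is stored as $\gamma$ together with generators of $\Delta$. We allow a coset to be empty. The Schreier--Sims method \cite{Seress} keeps generating sets polynomial in the degree. Given the action of the generators of $\Delta$ on a set $\Omega$, and $\omega,\omega'\in\Omega$, it also finds the coset $\{\delta\in\Delta:\delta\omega=\omega'\}$ in time polynomial in $|\Omega|$ and the degree. If a union of nonempty cosets $\gamma_i\Delta_i$ is known to be a coset, then it equals $\gamma_1\langle \Delta_i,\gamma_1^{-1}\gamma_i : i\ge1\rangle$, so it too can be computed.

By a \emph{linear system} we mean equations $\sum_j\varepsilon_{ij}(u_j)=c_i$ over an Abelian group $M$, with unknowns $u_j\in M$, constants $c_i\in M$, and given endomorphisms $\varepsilon_{ij}$. Such a system can be solved in polynomial time. For $M\cong\Z_p^d$, which is all that Theorem~\ref{thm:tame} needs, this is Gaussian elimination. In general, writing $M$ as a sum of cyclic groups gives linear congruences, which are solved by Smith normal form \cite{KB}.

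\section{The strategy for Problem~\ref{prob:key}}\label{sec:strategy}

We may assume that $|G|=|H|$ and that $\Iso(G/A,H/B)$ is nonempty. Its representative identifies both quotients with one group $Q$, and we are given generators of $\Aut(Q)$. Write $\pi\colon G\to Q$ and $\rho\colon H\to Q$ for the projections.

In general, an \emph{extension} is a group together with a surjection onto $Q$ that has Abelian kernel. Conjugation makes the kernel a module. A \emph{$Q$-map} from $(G,\pi)$ to $(H,\rho)$ is a homomorphism $f$ with $\rho f=\pi$; it restricts to a module homomorphism $A\to B$. A \emph{$Q$-isomorphism} is a bijective $Q$-map. We write $\cong_Q$ both for $Q$-isomorphism of extensions and for isomorphism of modules.

For $\beta\in\Aut(Q)$, the \emph{twist} $\beta G$ is the extension $(G,\beta\pi)$. The twist $\beta M$ of a module $M$ is the same Abelian group, with $q$ acting as $\beta^{-1}(q)$ did. Thus $\beta G$ has kernel $\beta A$. Twisting respects direct sums, and it is a left action of $\Aut(Q)$ on the $\cong_Q$-classes of extensions and of modules.

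An isomorphism $G\to H$ that maps $A$ onto $B$ and induces $\beta$ on $Q$ is exactly a $Q$-isomorphism $\beta G\to H$. We will therefore compute, in turn, the two cosets
\[
C=\{\beta\in\Aut(Q):\beta A\cong_Q B\}
\qquad\text{and}\qquad
L=\{\beta\in C:\beta G\cong_Q H\},
\]
and then lift $L$. Finding $C$ is the \textsc{Action Compatibility} problem of \cite{GQ14,GQ15}. Both cosets are found by listing orbits of the twisting action, so we must show that these orbits are small.

To do so, fix a $k$-generated subgroup $P\le Q$ of index prime to $p$. It is used only in the analysis. A homomorphism is determined by its values on generators, so
\begin{equation}\label{eq:restrictions}
\text{the automorphisms of $Q$ have at most $|Q|^k$ distinct restrictions to $P$.}
\end{equation}
If $\beta$ and $\gamma$ have the same restriction, then $\gamma^{-1}\beta$ fixes $P$ pointwise. Hence it is enough to understand twists by automorphisms that fix $P$ pointwise. We will see that they take an indecomposable module into at most $[Q:P]$ classes, and that they preserve the class of $G$ whenever they preserve the class of $A$.

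\section{Algorithms for extensions of a fixed quotient}\label{sec:fixed}

The next lemma turns homomorphisms into isomorphisms. We use it twice: in the algorithm below, and in the orbit bound of Section~\ref{sec:lift}.

\begin{lemma}\label{lem:exchange}
Let $G,H$ be extensions with kernels $A\cong_Q B$, and let $f\colon G\to H$ and $g\colon H\to G$ be $Q$-maps. Then there is a $Q$-isomorphism $G\to H$ that agrees with $f$ at every fixed point of $gf$.
\end{lemma}

\begin{proof}
By finiteness there is $t\ge1$ such that $e=(gf)^t$ and $e'=(fg)^t$ are both idempotent. Then
\[
G=K\rtimes G_1,\qquad H=K'\rtimes H_1,
\]
where $K,G_1$ are the kernel and image of $e$, and $K',H_1$ are those of $e'$. The map $h=(gf)^{t-1}g$ satisfies $hf=e$ and $fh=e'$. So $f$ restricts to an isomorphism $G_1\to H_1$, with inverse the restriction of $h$.

Since $e$ and $e'$ are $Q$-maps, we have $K\le A$ and $K'\le B$, and as modules
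\[
A=K\oplus(A\cap G_1),\qquad B=K'\oplus(B\cap H_1).
\]
The second summands are isomorphic via $f$, so Krull--Schmidt gives a module isomorphism $\kappa\colon K\to K'$. Define $\varphi(ax)=\kappa(a)f(x)$ for $a\in K$ and $x\in G_1$. This bijection is a homomorphism, because $x$ and $f(x)$ have the same image in $Q$ and $\kappa$ commutes with the action of $Q$. It satisfies $\rho\varphi=\pi$. It agrees with $f$ on $G_1$, which contains all fixed points of $gf$.
\end{proof}

\begin{proposition}\label{prop:fixed}
Given extensions $G$ and $H$, in polynomial time we can find a $Q$-isomorphism $G\to H$ or report that none exists. We can also find generators of the group $\Aut_Q(G)$ of $Q$-isomorphisms $G\to G$.
\end{proposition}

\begin{proof}
First, the $Q$-maps are the solutions of a linear system. Choose a function $s\colon G\to H$ with $\rho s=\pi$. The functions $f$ with $\rho f=\pi$ are those of the form $f(x)=u(x)s(x)$ with $u(x)\in B$. Writing $B$ additively, $f$ is a homomorphism if and only if
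\[
u(xy)=u(x)+\pi(x)\cdot u(y)+c(x,y)\quad\text{for all }x,y\in G,
\]
where $c(x,y)=s(x)s(y)s(xy)^{-1}\in B$. A requirement $f(x)=z$ is impossible if $\rho(z)\ne\pi(x)$, and otherwise it prescribes $u(x)$.

We may assume $|G|=|H|=n$. List the elements of $G$ as $x_1,\dots,x_n$. Call a sequence $y_1,\dots,y_i$ in $H$ \emph{feasible} if there are $Q$-maps $f\colon G\to H$ and $g\colon H\to G$ with $f(x_j)=y_j$ and $g(y_j)=x_j$ for all $j\le i$. Feasibility is decided by two linear systems.

Starting from a feasible sequence, repeatedly append any element of $H$ that keeps it feasible. If we reach length $n$, then $x_j\mapsto y_j$ is an injective $Q$-map, hence a $Q$-isomorphism. Conversely, suppose $G\cong_Q H$. By Lemma~\ref{lem:exchange}, the feasible sequences are exactly the images of $x_1,\dots,x_i$ under $Q$-isomorphisms, so we never get stuck. Thus we can find a $Q$-isomorphism with prescribed values at $x_1,\dots,x_i$ whenever one exists. Taking $i=0$ proves the first claim.

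For the second, take $H=G$. For each $i\in[n]$ and $y\in G$, find an element of $\Aut_Q(G)$ that fixes $x_1,\dots,x_{i-1}$ and sends $x_i$ to $y$, if there is one. These elements give a transversal for every step of the chain of pointwise stabilizers, so they generate $\Aut_Q(G)$.
\end{proof}

Proposition~\ref{prop:fixed} also tests isomorphism of modules, since $M\cong_Q M'$ if and only if $M\rtimes Q\cong_Q M'\rtimes Q$.

\begin{lemma}\label{lem:orbit}
Let $X,Y$ be two extensions or two modules, and let $D\subseteq\Aut(Q)$ be a given coset. Suppose the twists $\beta X$ with $\beta\in D$ lie in at most $N$ classes. Then the coset $\{\beta\in D:\beta X\cong_Q Y\}$ can be computed in time $\poly(|Q|,|X|,|Y|,N)$.
\end{lemma}

\begin{proof}
Write $D=\gamma\Delta$. The $\Delta$-orbit of the class of $X$ has at most $N$ points. List it by breadth-first search, recognizing classes with Proposition~\ref{prop:fixed} and recording the action of each generator of $\Delta$. If the class of $\gamma^{-1}Y$ does not occur, the answer is empty. Otherwise compute $\{\delta\in\Delta:\delta X\cong_Q\gamma^{-1}Y\}$ by Schreier--Sims, and multiply it on the left by $\gamma$.
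\end{proof}

\section{Algorithm and bounds for \textsc{Action Compatibility}}\label{sec:action}

\subsection{Algorithm for the coset $C$}

\begin{lemma}\label{lem:decompose}
A module $M$ can be decomposed into indecomposables in time $\poly(|Q|,|M|)$.
\end{lemma}

\begin{proof}
For each pair of nonzero $a,b\in M$, look for a module endomorphism $f$ with $f(a)=0$ and $f(b)=b$. This is a linear system in the unknowns $f(x)$, $x\in M$. If $M$ is decomposable, then a projection onto a summand is a solution for some pair. Conversely, any solution gives Fitting's decomposition $M=\ker f^{|M|}\oplus\im f^{|M|}$, whose summands contain $a$ and $b$ respectively. Repeat with the two summands. There are at most $\log_2|M|$ splittings in all.
\end{proof}

\begin{proposition}\label{prop:action}
Suppose the twists of each indecomposable summand of $A$ lie in at most $N$ classes. Then $C$ can be computed in time $\poly(|G|,N)$.
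\end{proposition}

\begin{proof}
Decompose $A=A_1\oplus\dots\oplus A_m$ and $B=B_1\oplus\dots\oplus B_{m'}$ into indecomposables. If $m\neq m'$, then $C$ is empty. Otherwise, for $J\subseteq[m]$ of size $i$, consider the coset
\[
C(J)=\Bigl\{\beta\in\Aut(Q):\ \beta(A_1\oplus\dots\oplus A_i)\cong_Q\bigoplus_{j\in J}B_j\Bigr\}.
\]
Then $C(\emptyset)=\Aut(Q)$ and $C([m])=C$. For $J\ne\emptyset$, Krull--Schmidt gives
\[
C(J)=\bigcup_{j\in J}\bigl\{\beta\in C(J\setminus\{j\}):\ \beta A_i\cong_Q B_j\bigr\}.
\]
Lemma~\ref{lem:orbit} computes each term of this union from $C(J\setminus\{j\})$. So we can compute all the $C(J)$ in order of increasing $|J|$. There are $2^m\le|A|$ of them.
\end{proof}

\subsection{The number of twists of an indecomposable module}

\begin{lemma}\label{lem:modules}
The twists of an indecomposable module $M$ of $p$-power order lie in at most $|Q|^{k+1}$ classes.
\end{lemma}

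\begin{proof}
Let $r=[Q:P]$. By \eqref{eq:restrictions}, it suffices to show that the twists $\delta M$ with $\delta$ fixing $P$ pointwise lie in at most $r$ classes. Consider the induced module $W=\Z Q\otimes_{\Z P}M$, of order $|M|^r$. Write $*$ for the action of $Q$ on $\delta M$. On $P$ it coincides with the original action, so there are module homomorphisms
\[
W\to\delta M,\quad q\otimes x\mapsto q*x,
\qquad\text{and}\qquad
\delta M\to W,\quad x\mapsto\frac1r\sum_{tP\in Q/P}t\otimes(t^{-1}*x).
\]
Here each term of the sum depends only on $tP$, and we may divide by $r$ because $p\nmid r$. The composite $\delta M\to W\to\delta M$ is the identity. Hence $\delta M$ is an indecomposable summand, of order $|M|$, of a module $W$ that does not depend on $\delta$. By Krull--Schmidt, $W$ has at most $r$ classes of such summands.
\end{proof}

\section{Algorithm and bounds for lifting}\label{sec:lift}

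It remains to pass from $C$ to $L$. The required orbit bound comes from the following criterion.

\begin{proposition}\label{prop:lift}
If $\delta\in\Aut(Q)$ fixes $P$ pointwise and $\delta A\cong_Q A$, then $\delta G\cong_Q G$.
\end{proposition}

\begin{proof}
Form the group
\[
E=\{(x,y)\in G\times G:\ \pi(y)=\delta\pi(x)\}.
\]
Its first projection is onto $G$, with Abelian kernel $1\times A$. The subgroup $U=\{(x,y)\in E:\pi(x)\in P\}$ has index $[Q:P]$, which is prime to $|A|$. Because $\delta$ fixes $P$ pointwise, the diagonal $\{(x,x):\pi(x)\in P\}$ is a complement to $1\times A$ in $U$. By Gasch\"utz's theorem, $1\times A$ has a complement in $E$. This complement is the graph of a homomorphism $f\colon G\to G$ with $\pi f=\delta\pi$, that is, of a $Q$-map $\delta G\to G$.

The same argument for $\delta^{-1}$ gives a homomorphism $g$ with $\pi g=\delta^{-1}\pi$, that is, a $Q$-map $G\to\delta G$. The kernels of $\delta G$ and $G$ are isomorphic modules by hypothesis, so Lemma~\ref{lem:exchange} gives $\delta G\cong_Q G$.
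\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:action} and Lemma~\ref{lem:modules}, we can compute $C$ in time $|G|^{O(k+1)}$.

Suppose $\beta,\gamma\in C$ agree on $P$. Then $\delta=\gamma^{-1}\beta$ fixes $P$ pointwise, and $\delta A\cong_Q\gamma^{-1}B\cong_Q A$. Proposition~\ref{prop:lift} gives $\delta G\cong_Q G$, and hence $\beta G\cong_Q\gamma G$. So by \eqref{eq:restrictions}, the twists $\beta G$ with $\beta\in C$ lie in at most $|Q|^k$ classes. Lemma~\ref{lem:orbit} now computes $L$ in time $|G|^{O(k+1)}$.

Since $\beta G\cong_Q H$ forces $\beta\in C$, the coset $L$ consists of all $\beta\in\Aut(Q)$ with $\beta G\cong_Q H$. If it is empty, so is the answer. Otherwise we have obtained it as $\lambda\langle\delta_1,\dots,\delta_\ell\rangle$, where the $\delta_i$ generate $\Delta=\{\delta:\delta G\cong_Q G\}$. Use Proposition~\ref{prop:fixed} to find $Q$-isomorphisms $\varphi\colon\lambda G\to H$ and $\varphi_i\colon\delta_iG\to G$, and generators of $\Aut_Q(G)$. The group of automorphisms of $G$ that preserve $A$ maps onto $\Delta$ with kernel $\Aut_Q(G)$, and it sends $\varphi_i$ to $\delta_i$. The required coset is therefore
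\[
\varphi\,\langle\varphi_1,\dots,\varphi_\ell,\ \Aut_Q(G)\rangle.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Discussion}

Representation type played no part in the proof. For example, Theorem~\ref{thm:main} applies when the Sylow $p$-subgroup of $Q$ is $\Z_p\times\Z_p$ with $p$ odd, which is a wild case. There the indecomposable modules are too numerous for the counting argument of \cite{GQ15}. Our algorithm is unaffected, because it only meets twists of the modules in its input. The bound on generators enters only through \eqref{eq:restrictions}.

\subsection{Open questions}

\begin{question}
Can the dependence of the exponent on $k$ be removed by an argument of comparable length? Together with \cite{CH03,BCQ}, this would give a short proof that \GpI{} is in $\mathrm{P}$.
\end{question}

\begin{thebibliography}{99}

\bibitem{BCQ} L.~Babai, P.~Codenotti, and Y.~Qiao. Polynomial-time isomorphism test for groups with no Abelian normal subgroups. In \emph{Proc. 39th ICALP}, pages 51--62, 2012.

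\bibitem{BQ} L.~Babai and Y.~Qiao. Polynomial-time isomorphism test for groups with Abelian Sylow towers. In \emph{Proc. 29th STACS}, pages 453--464, 2012.

\bibitem{Bass} H.~Bass. $K$-theory and stable algebra. \emph{Publ. Math. IH\'ES}, 22:5--60, 1964.

\bibitem{Ben} D.~J. Benson. \emph{Representations and Cohomology, Volume 1}. Cambridge University Press, 1998.

\bibitem{BL08} P.~A. Brooksbank and E.~M. Luks. Testing isomorphism of modules. \emph{J. Algebra}, 320:4020--4029, 2008.

\bibitem{BO08} P.~A. Brooksbank and E.~A. O'Brien. Constructing the group preserving a system of forms. \emph{Internat. J. Algebra Comput.}, 18:227--241, 2008.

\bibitem{CH03} J.~J. Cannon and D.~F. Holt. Automorphism group computation and isomorphism testing in finite groups. \emph{J. Symb. Comput.}, 35:241--267, 2003.

\bibitem{CIK97} A.~Chistov, G.~Ivanyos, and M.~Karpinski. Polynomial time algorithms for modules over finite dimensional algebras. In \emph{Proc. ISSAC}, pages 68--74, 1997.

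\bibitem{CB89} W.~W. Crawley-Boevey. Functorial filtrations III: Semidihedral algebras. \emph{J. London Math. Soc. (2)}, 40:31--39, 1989.

\bibitem{GQ14} J.~A. Grochow and Y.~Qiao. Algorithms for group isomorphism via group extensions and cohomology. In \emph{Proc. 29th CCC}, pages 110--119, 2014. arXiv:1309.1776.

\bibitem{GQ15} J.~A. Grochow and Y.~Qiao. Polynomial-time isomorphism test of groups that are tame extensions. In \emph{Proc. 26th ISAAC}, 2015. arXiv:1507.01917.

\bibitem{GKKL} R.~Guralnick, W.~M. Kantor, M.~Kassabov, and A.~Lubotzky. Presentations of finite simple groups: profinite and cohomological approaches. \emph{Groups Geom. Dyn.}, 1:469--523, 2007.

\bibitem{Hig54} D.~G. Higman. Indecomposable representations at characteristic $p$. \emph{Duke Math. J.}, 21:377--381, 1954.

\bibitem{Hup} B.~Huppert. \emph{Endliche Gruppen I}. Springer, 1967.

\bibitem{KB} R.~Kannan and A.~Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. \emph{SIAM J. Comput.}, 8:499--507, 1979.

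\bibitem{Luks99} E.~M. Luks. Hypergraph isomorphism and structural equivalence of Boolean functions. In \emph{Proc. 31st STOC}, pages 652--658, 1999.

\bibitem{Mil78} G.~L. Miller. On the $n^{\log n}$ isomorphism technique. In \emph{Proc. 10th STOC}, pages 51--58, 1978.

\bibitem{PSY} I.~B.~S. Passi, M.~Singh, and M.~K. Yadav. Automorphisms of abelian group extensions. \emph{J. Algebra}, 324:820--830, 2010. arXiv:0911.4250.

\bibitem{QZ} Y.~Qiao and C.~Zhang. Testing isomorphism of finite groups in time polynomial in the group order. 2026. Theorem~9.1, as quoted in \cite{ZWZ}.

\bibitem{Seress} \'A.~Seress. \emph{Permutation Group Algorithms}. Cambridge University Press, 2003.

\bibitem{Skr1} S.~V. Skresanov. Polynomial-time isomorphism test for $k$-generated extensions of abelian groups. arXiv:2602.15497, 2026.

\bibitem{Skr2} S.~V. Skresanov. Polynomial-time isomorphism test for solvable groups with abelian Sylow subgroups. arXiv:2605.26748, 2026.

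\bibitem{ZWZ} W.~Zhang, Z.~Wang, and J.~Zhuang. On applications of polynomial-time group isomorphism algorithm. arXiv:2611.18084, 2026.

\end{thebibliography}

\end{document}
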